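\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\SL}{\mathrm{SL}(m,\mathbb{R})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exponential growth without the Markov property]
{Exponential growth of products of non-stationary dependent matrices without the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n=g_n\cdots g_1$, where $(g_j)$ is a non-stationary random sequence in $\SL$ with
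non-degenerate marginal distributions. Goldsheid proved that $\liminf n^{-1}\ln\|S_n\|>0$ almost surely
if the $g_j$ are driven by a Markov chain whose past and future have maximal correlation at most $c<1$.
We drop the Markov property, and in place of the correlation bound we ask only that no non-trivial event be
almost determined by both the past and the future. We prove that $\E\ln\|S_n\|$ then grows linearly, at a
uniform rate, and that $\limsup n^{-1}\ln\|S_n\|>0$ almost surely. The lower limit may vanish, even for
one-dependent sequences with arbitrarily small $c$. It is positive under a logarithmic summability condition
which covers Goldsheid's theorem and which is optimal both for Markov chains and for sequences with maximal
correlation less than one. The proofs rest on a finite-time version of Ledrappier's invariance principle, valid
for an arbitrary joint distribution of the matrices.
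\end{abstract}

\maketitle

\section{Introduction}

Consider random matrices $g_1,g_2,\ldots$ in $\SL$, $m\ge2$, and their products
\[
S_n=g_n\cdots g_1,\qquad S_0=I.
\]
Furstenberg \cite{F} showed that $\|S_n\|$ grows exponentially when the factors are independent, identically
distributed and preserve no common probability measure on the unit sphere. Virtser \cite{V} obtained the same
conclusion for factors driven by a stationary Markov chain with a spectral gap. Stationarity was removed by
Goldsheid. (See section \ref{SecSetup} for the definitions.)

\begin{theorem}[Goldsheid, \cite{G}]\label{ThmG}
Let $g_j=\mathfrak g_j(\xi_j)$, where $(\xi_j)$ is a Markov chain, and assume the following.

$\mathrm{(a)}$ The transition operators $K_j^0$, acting on square integrable functions of mean zero, satisfy
$\|K_j^0\|\le c<1$.

$\mathrm{(b)}$ The distributions of the $g_j$ lie in a weakly compact set $M$, and for no $\nu\in M$ does the
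group $G_\nu$ preserve a probability measure on the unit sphere.

Then for some $\lambda>0$, almost surely,
\begin{equation}\label{growth}
\liminf_{n\to\infty}\frac1n\ln\|S_n\|\ge\lambda .
\end{equation}
\end{theorem}

For a Markov chain, (a) says that at every moment the maximal correlation between the past and the future is at
most $c$. In this form the hypothesis makes sense for any random sequence, and one may ask whether the Markov
property is needed. One may also ask whether a spectral gap is needed. This paper answers both questions.

\begin{itemize}
\item Neither is needed for linear growth of $\E\ln\|S_n\|$, or for \eqref{growth} with the upper limit in place of
the lower one. It is enough that the past and the future have no almost common non-trivial events. No mixing
and no moments are assumed.

\item Without the Markov property, Theorem \ref{ThmG} itself is false. It fails for one-dependent sequences with
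arbitrarily small $c$, so no assumption on the rate of mixing can restore it.

\item What restores it is a very slow loss of memory. Let $\gamma(L)$ be the error made when one side of the
sequence is predicted from the nearest $L$ terms of the other side rather than from all of them. Under the
correlation bound, \eqref{growth} holds if $\sum_L\gamma(L)/L<\infty$, and this rate is optimal.

\item For Markov chains, the spectral gap can be replaced by a Dini condition on the bottlenecks of the
chain. This condition is optimal too.
\end{itemize}

In all these statements $\lambda$ is independent of $\gamma$. It comes from a compactness argument and is not
explicit. Also, the proof in \cite{G} gives exponential decay of $\E\|S_n\|^{-m/2}$, and we make no such claim here.

The transfer operators of \cite{V,G} are not available in our setting. We start instead from the images of the
uniform measure under the $S_j$, and condition them alternately on the future and on the past. After many steps the
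resulting measures are almost determined by either side. The difficulty is to show that, if $\|S_n\|$ is
subexponential, each $g_j$ still carries one of these measures almost onto the next. An entropy estimate shows this
for the first conditioning, but a conditional expectation can have much more entropy than the variable it came
from. Our main step is to approximate the conditioned measures by a family with subexponentially many values, so that
the estimate can be repeated.

\subsection{Motivation}

1. Natural models of a correlated inhomogeneous medium, such as Gaussian potentials and chains with infinite
memory, are not Markov. Two of them are treated in section \ref{SecAppl}.

2. In the stationary theory, positivity of the Lyapunov exponent does not require a spectral gap \cite{L}.
It is natural to ask exactly how much more has to be assumed once stationarity is given up.

3. Even for stationary sequences one wants a lower bound on the exponent which is uniform over a class of
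processes. The exponent is only upper semicontinuous in the distribution of the process, so such a bound does not
follow from positivity by compactness.

\subsection{Some history: dependent and non-stationary products}

Stationary Markov-dependent products were studied by Virtser \cite{V}, Royer \cite{R} and Guivarc'h \cite{Gu}.
Ledrappier \cite{L} treated general stationary sequences. He showed that if the exponent vanishes, then there is an
equivariant family of measures on the projective space which is determined by the past and also by the future.
This is now called the invariance principle; see \cite{AV} and the survey \cite{L2}. Theorem \ref{ThmIP} below is a
uniform, finite-time, non-stationary version of it.

For independent, non-identically distributed matrices, Gorodetski and Kleptsyn \cite{GK} proved linear growth of
$\E\ln\|S_n\|$ by means of the additivity of entropy. Under further assumptions they also proved a law of large numbers.
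Later work includes central limit theorems \cite{GKM,H} and gaps between singular values \cite{BDQ}. These
papers deal with independent factors or, in part of \cite{H}, with Markov-dependent ones.

Our approximation step borrows two ideas from theoretical computer science. One is the multiplicative weights
mechanism of Hardt and Rothblum \cite{HR}. The other is the container lemma for half-spaces of Braverman, Kol, Moran
and Saxena \cite{BKMS}.

\subsection{Organization of the paper}

Section \ref{SecMR} states the growth theorem (Theorem \ref{ThmMain}), its optimality (Theorem \ref{ThmSharp}) and the
invariance principle (Theorem \ref{ThmIP}). Applications are given in section \ref{SecAppl}. We prove the invariance
principle in section \ref{SecIP}, deduce the growth theorem in section \ref{SecMain}, and construct the
counterexamples in section \ref{SecSharp}. The Appendix contains two known lemmas with their proofs.

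\subsection{Some notation and conventions}

We write $\Sp$ for the unit sphere of $\mathbb R^m$ and $\sigma$ for the uniform distribution on it.
Measures are probability measures, and $\kappa(\phi)=\int\phi\,d\kappa$. Matrices carry the operator norm, so that
$\|g\|\ge1$ and $\|g^{-1}\|\le\|g\|^{m-1}$ on $\SL$. The $L^2$ norm of a random variable is $\|\cdot\|_2$.
Sigma-algebras are not completed.

\section{Main results}\label{SecMR}

\subsection{The setup}\label{SecSetup}

\subsubsection{The random sequence}
Let $(\xi_j)_{j\ge1}$ be any sequence of random elements of measurable spaces. The \emph{past} $\F_j^-$ is
generated by the $\xi_i$ with $i\le j$, and the \emph{future} $\F_j^+$ by those with $i>j$. For $L\ge1$, let
$\F_{j,L}^-$ be generated by the $\xi_i$ with $j-L<i\le j$, and $\F_{j,L}^+$ by those with $j<i\le j+L$. Indices
$i\le0$ are ignored. The \emph{memory coefficient} is
\begin{equation}\label{gamma}
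\gamma(L)=\sup_{j\ge0}\ \max_{\pm}\ \sup_{A\in\F_j^\mp}\E\left|\PP(A|\F_j^\pm)-\PP(A|\F_{j,L}^\pm)\right| .
\end{equation}
It vanishes for Markov chains. Integration over level sets shows that the indicator of $A$ may be replaced in
\eqref{gamma} by any $\F_j^\mp$-measurable function with values in $[0,1]$. Since conditioning contracts $L^1$, we have
$\gamma(l)\le2\gamma(L)$ for $l\ge L$.

The \emph{maximal correlation} $\rho$ is the supremum of the correlation coefficients of $f\in L^2(\F_j^-)$ and
$f'\in L^2(\F_j^+)$, taken over all $j$, $f$, $f'$.

\subsubsection{The matrices}
Let $g_j=\mathfrak g_j(\xi_j)$, where the $\mathfrak g_j$ are measurable maps into $\SL$. The choice $\xi_j=g_j$ is
allowed. The distribution of $g_j$ is denoted by $\nu_j$. As in \cite{G}, $G_\nu$ is the closed group generated by
the matrices $g\tilde g^{-1}$ with $g,\tilde g\in\supp(\nu)$. A matrix acts on $\Sp$ by $g.u=gu/\|gu\|$, and $g\kappa$
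is the image of a measure $\kappa$ under this map.

Let $\mathcal M$ be the weakly compact set of measures on $\Sp$ which are invariant under $u\mapsto-u$.
Let $\phi_1=1$, and let $\phi_2,\phi_3,\ldots$ list the functions $\langle u,v\rangle^{2s}$, where $s=1,2,\ldots$ and $v$
runs over a countable dense subset of $\Sp$. These functions take values in $[0,1]$, and their span is dense among the
even continuous functions. Hence
\[
d(\kappa,\kappa')=\sum_{b\ge1}2^{-b}|\kappa(\phi_b)-\kappa'(\phi_b)|
\]
metrizes weak convergence on $\mathcal M$.

\subsection{Main results}

A \emph{modulus} is a continuous concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)\ge t$.
Such a function is increasing. We use three assumptions.

\smallskip
I. There is a modulus $\omega$ such that for all $j$, all $A\in\F_j^-$ and all $B\in\F_j^+$,
\[
\PP(A)\PP(A^c)\le\omega\big(\PP(A\triangle B)\big).
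\]

II. There are $\theta>0$ and a weakly compact set $M$ of measures on $\SL$ such that no group $G_\nu$, $\nu\in M$,
preserves a measure on $\Sp$, and for all large $n$
\begin{equation}\label{density}
\#\{j\le n:\ \nu_j\in M\}\ge\theta n .
\end{equation}

III. With $\omega$ as in I,
\[
\sum_{L\ge1}\frac1L\,\omega\Big(\gamma(L)+\frac1L\Big)<\infty .
\]

Assumption I is qualitative. It is equivalent to asking that $\PP(A)\PP(A^c)\to0$ as $\PP(A\triangle B)\to0$,
uniformly in $j$, $A$ and $B$. If $\rho\le c<1$, then $\E(f-f')^2\ge(1-c^2)\mathrm{Var}(f)$ for $f\in L^2(\F_j^-)$ and
$f'\in L^2(\F_j^+)$. Taking indicators, we see that I then holds with $\omega(t)=t/(1-c^2)$.

\begin{theorem}\label{ThmMain}
Suppose that {\rm I} and {\rm II} hold. Then there is $\lambda>0$, depending only on $m$, $\omega$, $M$ and $\theta$,
with the following properties.

$\mathrm{(a)}$ For all large $n$ we have $\PP(\ln\|S_n\|>\lambda n)>\lambda$, and hence $\E\ln\|S_n\|\ge\lambda^2n$.
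Moreover, almost surely
\[
\limsup_{n\to\infty}\frac1n\ln\|S_n\|\ge\lambda .
\]

$\mathrm{(b)}$ If $\gamma(L)\to0$, then $\PP(\ln\|S_n\|>\lambda n)\to1$.

$\mathrm{(c)}$ If {\rm III} holds, then almost surely
\[
\liminf_{n\to\infty}\frac1n\ln\|S_n\|\ge\lambda .
\]
\end{theorem}

In the two principal cases, III takes the form
\begin{equation}\label{twocases}
\sum_{L\ge1}\frac{\gamma(L)}L<\infty\quad\text{if }\rho<1,\qquad\qquad
\int_0^1\frac{\omega(t)}t\,dt<\infty\quad\text{for Markov chains}.
\end{equation}
Each of them contains Theorem \ref{ThmG}. Our second theorem shows that neither can be weakened.

\begin{theorem}\label{ThmSharp}
In each of the following classes there is a sequence for which the $g_j$ are uniformly bounded, {\rm II} holds with
$\theta=1$, and yet $\liminf n^{-1}\ln\|S_n\|=0$ almost surely. Here $c\in(0,1)$ is arbitrary.

$\mathrm{(i)}$ The $\xi_j=g_j$ are identically distributed and take finitely many values, $\rho\le c$, and
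$\gamma(L)\le a(L)$ for all $L$. Here $a$ is any given positive non-increasing sequence with $\sum a(L)/L=\infty$.

$\mathrm{(ii)}$ The dimension is $m=2$, the $\xi_j=g_j$ are identically distributed, $\rho\le c$, and $\F_j^-$ is
independent of $\F_{j+1}^+$ for every $j$. In this example also $\limsup\PP(\ln\|S_n\|\le\lambda n)\ge c^2$ for every
$\lambda>0$.

$\mathrm{(iii)}$ The sequence $(\xi_j)$ is a Markov chain with finitely many states which satisfies {\rm I}. Here $\omega$ is any
given modulus with $\int_0^1\omega(t)t^{-1}dt=\infty$.
\end{theorem}

Theorem \ref{ThmMain} will be derived from the next result, in which nothing is assumed about the dependence
between the factors or about their distributions.

\begin{theorem}\label{ThmIP}
For every $\eps>0$ there is $\delta=\delta(\eps,m)>0$ with the following property. If $n\ge1/\delta$ and
$\PP(\ln\|S_n\|>\delta n)\le\delta$, then there are $\F_j^\pm$-measurable random measures $\kappa_j^\pm\in\mathcal M$,
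$0\le j\le n$, such that
\begin{equation}\label{IP}
\max_{0\le j\le n}\E\,d(\kappa_j^-,\kappa_j^+)\le\eps,\qquad
\frac1n\sum_{j=1}^n\E\,d(g_j\kappa_{j-1}^-,\kappa_j^-)\le\eps .
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[1.] For a stationary sequence with $\E\ln\|g_1\|<\infty$, part (a) of Theorem \ref{ThmMain} bounds the Lyapunov
exponent from below in terms of $m$, $\omega$ and $\nu_1$ only. Its positivity in this case follows from \cite{L}.

\item[2.] Consecutive blocks of the sequence may be taken as new variables $\xi_j$. Then I is needed only at the ends
of the blocks, and II concerns the products over a positive proportion of the blocks. This covers the version of
Theorem \ref{ThmG} along subsequences which is also proved in \cite{G}.

\item[3.] Example (ii) shows that the hypothesis $\gamma(L)\to0$ cannot be omitted from part (b).
We claim optimality of III only in the two cases \eqref{twocases}, not for every pair $(\omega,\gamma)$.
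\end{enumerate}

\section{Some applications of the main results}\label{SecAppl}

\subsection{Markov chains without a spectral gap}

Let $(\xi_j)$ be a Markov chain and let $\mu_j$ be the distribution of $\xi_j$. Then $\gamma\equiv0$ and
$\rho=\sup_j\|K_j^0\|$, so Theorem \ref{ThmG} is the case of a linear modulus in Theorem \ref{ThmMain}(c).
The following criterion allows much slower chains.

\begin{proposition}
Suppose that $\PP(\xi_{j+1}\in dy\,|\,\xi_j=x)\ge w_j(x,y)\mu_{j+1}(dy)$, where $0<w_j\le1$, and that for some $\alpha>0$
\[
\sup_j\iint|\ln w_j|^{1+\alpha}\,d\mu_j\,d\mu_{j+1}<\infty .
\]
Then {\rm I} and {\rm III} hold, so that {\rm II} implies \eqref{growth}.
\end{proposition}

\begin{proof}
Let $A\in\F_j^-$, $B\in\F_j^+$ and $\PP(A\triangle B)\le t$, where $0<t<1$. Put $f(x)=\PP(A|\xi_j=x)$,
$f'(y)=\PP(B|\xi_{j+1}=y)$ and $F=f(1-f')+f'(1-f)\in[0,1]$. By the Markov property,
$\iint w_jF\,d\mu_jd\mu_{j+1}\le t$. Splitting the integral according to whether $w_j\ge\sqrt t$, we get
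\[
\PP(A)\PP(A^c)\le\PP(A)\PP(B^c)+\PP(A^c)\PP(B)=\iint F\,d\mu_jd\mu_{j+1}\le\sqrt t+C|\ln t|^{-1-\alpha}.
\]
So I holds with a modulus equal to $C'|\ln t|^{-1-\alpha}$ near zero, and this modulus satisfies \eqref{twocases}.
\end{proof}

For example, let $\mu$ be a measure of full support on $\mathbb N$ and let $0<s(x)\le1$. Start a chain from $\mu$. From
the state $x$ let it jump with probability $s(x)$, to a state $y$ chosen with probability proportional to $s(y)\mu(y)$,
and otherwise stay at $x$. The proposition applies with $w_j=s(x)s(y)$ as soon as
$\sum\mu(x)|\ln s(x)|^{1+\alpha}<\infty$, for arbitrary time-dependent maps $\mathfrak g_j$ satisfying II.
On the other hand, $\|K_j^0\|=1$ whenever $\inf s=0$.

\subsection{Chains with infinite memory}

Let the $\xi_j$ take countably many values. Suppose that the conditional distributions of $\xi_{j+1}$, given two histories
which agree in their last $L\ge0$ places, are within $v(L)<1$ of each other in total variation. Suppose also that
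$\sum_{L\ge1}v(L)\ln L<\infty$. We claim that II then implies \eqref{growth}.

Couple the two continuations step by step. This shows that the conditional probabilities of any future event,
given such histories, differ by at most $V(L)=1-\prod_{l\ge L}(1-v(l))$. We have $V(0)<1$ and $\sum V(L)/L<\infty$.
For $A\in\F_j^-$ and $B\in\F_j^+$ we get $|\PP(B|A)-\PP(B|A^c)|\le V(0)$, which gives I with $\omega(t)=t/(1-V(0))$.
Prediction from the past contributes at most $V(L)$ to \eqref{gamma}. For prediction from the future, note that
\[
\E\big[\big(\PP(A|\F_j^+)-\PP(A|\F_{j,L}^+)\big)1_B\big]
=\E\big[1_A\big(\PP(B|\F_{j+L}^-)-\PP(B|\F_{j,L}^+)\big)\big]\le V(L).
\]
Thus $\gamma(L)\le2V(L)$ and III holds.

\subsection{Schr\"odinger matrices with a Gaussian potential}

Let $(q_j)$ be a Gaussian sequence with bounded means whose covariance matrix lies between $C^{-1}I$ and $CI$ as a
quadratic form on $\ell^2$. No rate of decay of the correlations is assumed. Put $\xi_j=(q_{2j-1},q_{2j})$ and
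\[
g_j=T(q_{2j})T(q_{2j-1}),\qquad T(q)=\begin{pmatrix}q&-1\\1&0\end{pmatrix}.
\]
If $X$ and $Y$ are linear functions of the past and of the future with unit variances, then
$\mathrm{Var}(X-Y)\ge2C^{-2}$. For Gaussian families the maximal correlation is the supremum over linear
functions \cite{KR}, so $\rho\le1-C^{-2}$. The Gaussian pairs with the given bounds on mean and covariance produce a
compact set $M$. For $\nu\in M$, the group $G_\nu$ contains all the upper unipotent matrices $T(y)T(z)^{-1}$ and their
conjugates by $T(0)$, so it equals $\mathrm{SL}(2,\mathbb R)$. Hence Theorem \ref{ThmMain}(a) applies.

\section{Proof of Theorem \ref{ThmIP}}\label{SecIP}

We introduce a class of random sequences of measures which take few values. We show that, up to small errors,
this class is stable under conditioning and under multiplication by $S_n^{\pm1}$. The theorem then follows by induction.

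\subsection{An invariant norm and simple sequences}

Let $\A$ be the set of absolutely continuous measures in $\mathcal M$. We regard it as a closed convex subset of
$L^1(\sigma)$, and take conditional expectations of its random elements in that space. For a non-zero quadratic form
$B$ on $\mathbb R^m$ put $C_B=\{u\in\Sp:B(u)>0\}$. For $\kappa,\kappa'\in\A$ define
\begin{equation}\label{norm}
\|\kappa-\kappa'\|_*=\sup_B|\kappa(C_B)-\kappa'(C_B)|=\sup_B\big(\kappa(C_B)-\kappa'(C_B)\big)\le1 .
\end{equation}
The two suprema agree because $C_{-B}$ is the complement of $C_B$ up to a null set. The group permutes the sets $C_B$.
Also, the sets $\{\phi_b>t\}$ with $0<t<1$ are of this form. Therefore
\begin{equation}\label{invariance}
\|g\kappa-g\kappa'\|_*=\|\kappa-\kappa'\|_*,\qquad d(\kappa,\kappa')\le\|\kappa-\kappa'\|_* .
\end{equation}
By Jensen's inequality, conditioning two random measures on a sigma-algebra does not increase
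$\E\|\kappa-\kappa'\|_*$.

We need one geometric fact, proved as Lemma \ref{LemCont} in the Appendix. For $0<\tau<1$ there is $N=N(\tau,m)$ such that
for every $q\in\A$ one can fix Borel sets $D_1(q),\ldots,D_N(q)$ with the following property:
\begin{equation}\label{containers}
\text{every $C_B$ lies in some $D_l(q)$ with } q(D_l(q))\le q(C_B)+\tau .
\end{equation}
It is essential that $N$ does not depend on $q$.

\begin{definition}
Let $\A(R)$ be the convex hull of $\{x\sigma:\ x\in\SL,\ \|x\|\le R\}$. A random sequence $\eta=(\eta_0,\ldots,\eta_n)$
is \emph{$h$-simple} if all $\eta_j$ lie in $\A(e^{hn})$ and the whole sequence takes at most $e^{hn}$ values.
\end{definition}

For any random sequence $\eta$ in $\A$ we write
\[
\Delta(\eta)=\frac1n\sum_{j=1}^n\E\|\eta_j-\eta_{j-1}\|_* .
\]

\subsection{Two approximation lemmas}

The first lemma is the key step. The procedure in its proof is adapted from \cite{HR}.

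\begin{lemma}\label{LemCompress}
Let $\eta$ be $h$-simple, where $0<h\le1$. Let $(\G_j)_{0\le j\le n}$ be an increasing or a decreasing sequence of
sigma-algebras, and put $Y_j=\E(\eta_j|\G_j)$. Then:

$\mathrm{(i)}$ $\Delta(Y)\le\Delta(\eta)+\sqrt h$.

$\mathrm{(ii)}$ For $0<\tau<1$ and $h'=\sqrt h\,\big(2N(\tau,m)+\ln(1/h)\big)$ there is an $h'$-simple sequence $\eta'$ with
\[
\max_j\E\|\eta'_j-Y_j\|_*\le2\tau+2\tau^{-2}\sqrt h .
\]
\end{lemma}

\begin{proof}
After reversing the order of the indices if necessary, the $\G_j$ increase. Let $W$ be the set of values
$w=(w_0,\ldots,w_n)$ of $\eta$, and let $p_j(w)=\PP(\eta=w|\G_j)$. Then $Y_j=\sum_wp_j(w)w_j$.

\smallskip
\emph{Proof of} (i). We have
\[
Y_j-Y_{j-1}=\E(\eta_j-\eta_{j-1}|\G_j)+\sum_w\big(p_j(w)-p_{j-1}(w)\big)w_{j-1}.
\]
The norm of the last sum is at most the total variation distance $t_j$ between $p_j$ and $p_{j-1}$. Let $H$ denote
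conditional Shannon entropy. By Pinsker's inequality,
\[
2\,\E t_j^2\le\E\sum_wp_j(w)\ln\frac{p_j(w)}{p_{j-1}(w)}=H(\eta|\G_{j-1})-H(\eta|\G_j).
\]
The right-hand sides add up to at most $\ln|W|\le hn$. The Cauchy--Schwarz inequality now gives (i).

\smallskip
\emph{Proof of} (ii). \emph{Step 1: the procedure.} We keep a probability vector $\pi$ on $W$, which is initially
uniform, and go through the stages $j=0,\ldots,n$. At stage $j$ we form $q=\sum_w\pi(w)w_j$ and look for the least
$l\le N$ such that $D=D_l(q)$ satisfies
\begin{equation}\label{violation}
Y_j(D)>q(D)+\tau .
\end{equation}
If there is one, we make a \emph{correction}: we replace $\pi$ by
\[
\pi'(w)=Z^{-1}\pi(w)e^{\tau w_j(D)},\qquad Z=\sum_w\pi(w)e^{\tau w_j(D)},
\]
and repeat the test at the same stage with the new $q$. If there is none, the stage ends, and we denote the current
$\pi$ and $q$ by $\pi_j$ and $q_j$. By \eqref{norm} and \eqref{containers},
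\begin{equation}\label{accuracy}
\|Y_j-q_j\|_*\le2\tau .
\end{equation}

\emph{Step 2: there are few corrections.} Since $0\le w_j(D)\le1$, Hoeffding's lemma gives
$\ln Z\le\tau q(D)+\tau^2/8$. By \eqref{violation}, a correction at stage $j$ therefore increases the non-positive
quantity $\sum_wp_j(w)\ln\pi(w)$ by
\[
\tau Y_j(D)-\ln Z\ge\tau^2/2 .
\]
Let $\pi_{-1}$ be the uniform vector. The number $U_j$ of corrections at stage $j$ is then at most
$2\tau^{-2}\max_w|\ln\pi_{j-1}(w)|$. By induction, every stage ends, $U_j$ is bounded, and $\pi_j$ is a strictly positive
$\G_j$-measurable vector with finitely many values. As $\pi_{j-1}$ is $\G_j$-measurable too,
\[
\frac{\tau^2}2\,\E U_j\le\E\sum_wp_j(w)\ln\frac{\pi_j(w)}{\pi_{j-1}(w)}
=\E\ln\pi_j(\eta)-\E\ln\pi_{j-1}(\eta).
\]
The right-hand sides add up to at most $\ln|W|\le hn$. So the total number $U$ of corrections satisfies
\begin{equation}\label{few}
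\PP(U>\sqrt h\,n)\le2\tau^{-2}\sqrt h .
\end{equation}

\emph{Step 3: counting.} Record the stage $j$ and the index $l$ of each correction. This record determines the whole
sequence $(q_0,\ldots,q_n)$, because the formula for a correction does not involve $Y_j$. There are at most
$\binom{n+k}kN^k$ records with $k$ corrections. With $x=\sqrt h$, the number of records with at most $xn$ corrections is
thus at most
\[
\sum_{k\le xn}\binom{2n}kN^k\le x^{-xn}(1+Nx)^{2n}\le e^{h'n}.
\]
Put $\eta'=(q_0,\ldots,q_n)$ if $U\le xn$. Otherwise let $\eta'$ be the sequence determined by the empty record.
All $\eta'_j$ lie in the convex set $\A(e^{hn})$, and $h\le h'$. Hence $\eta'$ is $h'$-simple. The required estimate
follows from \eqref{accuracy} and \eqref{few}.
\end{proof}

Put $\varrho(t)=\sup\{\|x\sigma-\sigma\|_*:\ x\in\SL,\ \|x-I\|\le t\}$. The density of $x\sigma$ is
$\|x^{-1}u\|^{-m}$, so $\varrho(t)\to0$ as $t\to0$.

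\begin{lemma}\label{LemFrame}
Let $\eta$ be $h$-simple with $R=e^{hn}\ge3$, and let $T$ be a random element of $\SL$. Put $C_m=1+(2m+2)m^2$.
Then there is a $C_mh$-simple sequence $\eta'$ with
\[
\max_j\E\|\eta'_j-T\eta_j\|_*\le\PP(\|T\|>R)+\varrho(1/R).
\]
\end{lemma}

\begin{proof}
Take a maximal $R^{-2m}$-separated subset of $\{x\in\SL:\|x\|\le R\}$. By comparing volumes, it has at most
$(3R^{2m+1})^{m^2}\le R^{C_m-1}$ points. Let $\hat T$ be the first of its points nearest to $T$, and put
$\eta'_j=\hat T\eta_j\in\A(R^2)$. This sequence is $C_mh$-simple. If $\|T\|\le R$ and $\|x\|\le R$, then
\[
\|x^{-1}T^{-1}\hat Tx-I\|\le R^{m-1}\cdot R^{m-1}\cdot R^{-2m}\cdot R=1/R .
\]
By \eqref{invariance}, $\|\hat Tx\sigma-Tx\sigma\|_*\le\varrho(1/R)$. By convexity the same bound holds with $\eta_j$
in place of $x\sigma$.
\end{proof}

\subsection{Alternating conditioning}

\begin{proof}[Proof of Theorem \ref{ThmIP}]
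Define $\kappa_j^{(0)}=S_j\sigma$ and
\[
\kappa_j^{(i+1)}=\E(\kappa_j^{(i)}|\F_j^+)\ \text{ for even } i,\qquad
\kappa_j^{(i+1)}=\E(\kappa_j^{(i)}|\F_j^-)\ \text{ for odd } i .
\]
Fix an even $k\ge\eps^{-2}$, and put $\kappa_j^-=\kappa_j^{(k)}$ and $\kappa_j^+=\kappa_j^{(k+1)}$. Lemma \ref{LemAlt},
applied to each $\kappa_j^{(0)}(\phi_b)$, gives the first inequality in \eqref{IP}.

Suppose that no $\delta$ guarantees the second inequality. Then for each $s=1,2,\ldots$ there are a random sequence and
an $n\ge s$ for which it fails, although
\begin{equation}\label{small}
\PP(\ln\|S_n\|>n/s)\le1/s .
\end{equation}
From now on all objects depend on $s$, and limits are taken as $s\to\infty$. We write $\kappa_j\approx\kappa'_j$ if
$\max_j\E\|\kappa_j-\kappa'_j\|_*\to0$. This relation is preserved when both sides are multiplied by the same random
matrix or conditioned on the same sigma-algebra, either of which may depend on $j$. Call $\eta$ \emph{slow} if it is
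$h$-simple with $h\to0$ and if $\Delta(\eta)\to0$. A slow $\eta$ has two properties.

\smallskip
(A) \emph{For either sign there is a slow $\eta'$ with $\E(\eta_j|\F_j^\pm)\approx\eta'_j$.}
Apply Lemma \ref{LemCompress}(ii), letting $\tau\to0$ so slowly that $\sqrt h\,(N(\tau,m)+\tau^{-2})\to0$.
Part (i) of that lemma shows that $\Delta(\eta')\to0$.

\smallskip
(B) \emph{For $T=S_n$ and for $T=S_n^{-1}$ there is a slow $\eta'$ with $T\eta_j\approx\eta'_j$.}
We may increase $h$ so that $h\ge m/\sqrt s$. Then $R=e^{hn}\to\infty$, and $\PP(\|T\|>R)\to0$ by \eqref{small}.
Apply Lemma \ref{LemFrame}, and note that $\Delta(T\eta)=\Delta(\eta)$ by \eqref{invariance}.

\smallskip
We claim that for each fixed $i$ there is a slow $\eta$ with $\kappa_j^{(i)}\approx S_j\eta_j$. For $i=0$ take
$\eta_j=\sigma$. Assume the claim for $i$. If $i$ is odd, we use that $S_j$ is $\F_j^-$-measurable. By (A),
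\[
\kappa_j^{(i+1)}\approx S_j\E(\eta_j|\F_j^-)\approx S_j\eta'_j .
\]
If $i$ is even, we use that $S_jS_n^{-1}=(g_n\cdots g_{j+1})^{-1}$ is $\F_j^+$-measurable. By (B), (A) and (B), in this
order, there are slow $\eta'$, $\eta''$, $\eta'''$ with
\[
\kappa_j^{(i+1)}\approx S_jS_n^{-1}\E(S_n\eta_j|\F_j^+)\approx S_jS_n^{-1}\E(\eta'_j|\F_j^+)
\approx S_jS_n^{-1}\eta''_j\approx S_j\eta'''_j .
\]
This proves the claim. Taking $i=k$ and using \eqref{invariance}, we obtain
\[
\frac1n\sum_{j=1}^n\E\,d(g_j\kappa_{j-1}^-,\kappa_j^-)\le\Delta(\eta)+2\max_j\E\|\kappa_j^--S_j\eta_j\|_*\to0 .
\]
This is a contradiction, since the left-hand side exceeds $\eps$ for every $s$.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SecMain}

Assumption II forces almost equivariant measures to be correlated with the neighbouring matrices. We shall
contradict this for the measures given by Theorem \ref{ThmIP}. For part (a) that theorem is applied to $\PP$.
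For parts (b) and (c) it is applied to $\PP$ conditioned on an event on which $\|S_n\|$ is small.

\subsection{Consequences of assumptions I and II}

\begin{lemma}\label{LemCoarea}
Assume {\rm I}. Let $f$ be $\F_j^-$-measurable and $f'$ be $\F_j^+$-measurable, both with values in $[0,1]$, and let
$\E|f-f'|\le t$. Then $\E|f-\E f|$ and $\E|f'-\E f'|$ are at most $4\omega(t)$.
\end{lemma}

\begin{proof}
Put $A_s=\{f>s\}$ and $B_s=\{f'>s\}$. Then $\int_0^1\PP(A_s\triangle B_s)ds=\E|f-f'|$. By I and concavity,
\[
\E|f-\E f|\le\int_0^12\PP(A_s)\PP(A_s^c)\,ds\le2\omega(t).
\]
Hence $\E|f'-\E f'|\le2\omega(t)+2t\le4\omega(t)$.
\end{proof}

Fix a sequence $\psi_1,\psi_2,\ldots$ which is uniformly dense in the set of continuous compactly supported functions from
$\SL$ to $[0,1]$.

\begin{lemma}\label{LemTest}
Let $M$ be as in {\rm II}. There is an integer $r=r(M)\ge1$ such that for every $\nu\in M$ and every random element
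$(g,\kappa,\kappa')$ of $\SL\times\mathcal M\times\mathcal M$,
\[
\E\,d(g\kappa,\kappa')+\sum_{a,b\le r}\Big(\big|\E[(\psi_a(g)-\nu(\psi_a))\kappa(\phi_b)]\big|
+\big|\E[(\psi_a(g)-\nu(\psi_a))\kappa'(\phi_b)]\big|\Big)\ge\frac1r .
\]
\end{lemma}

Note that $g$ is not required to have distribution $\nu$.

\begin{proof}
Suppose that for each $r$ there are a measure in $M$ and a triple violating the inequality. Along a subsequence the
measures converge to some $\nu\in M$. Since $\phi_1=1$, the distributions of $g$ converge to $\nu$ vaguely, and hence
weakly. As $\mathcal M$ is compact, along a further subsequence the triples converge in distribution. In the limit, $g$
has distribution $\nu$, we have $\kappa'=g\kappa$ almost surely, and all $\kappa(\phi_b)$ and $\kappa'(\phi_b)$ are
uncorrelated with all $\psi_a(g)$.

It follows that $\bar\kappa=\E(\kappa|g)$ and $\bar\kappa'=\E(\kappa'|g)$ are non-random, and that
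$g\bar\kappa=\bar\kappa'$ for $\nu$-almost every $g$. By continuity this holds on all of $\supp(\nu)$. Thus $G_\nu$
preserves $\bar\kappa'$, contrary to II.
\end{proof}

\subsection{The choice of $\lambda$ and the proof of part (a)}\label{SecConst}

With $r$ as above, put $\zeta=\theta/(20r^3)$. Choose an integer $k\ge1$, and then $\eps>0$, so that
\begin{equation}\label{constants}
4\omega(k^{-1/2})\le\zeta/3,\qquad k2^r\eps\le\zeta,\qquad4\omega(2^r\eps)\le\zeta .
\end{equation}
Let $\lambda=\delta(\eps,m)$ be given by Theorem \ref{ThmIP}. It depends only on $m$, $\omega$, $M$ and $\theta$.

By a \emph{test sequence} we mean one of the $2r$ sequences $(f_j)_{j\ge0}$ given by $f_j=\psi_a(g_{j+1})$ or by
$f_j=\psi_a(g_j)$, where $a\le r$ and $g_0=I$.

\begin{lemma}\label{LemCorr}
Let $n\ge1/\lambda$ satisfy \eqref{density}. Let $\QQ$ be any probability measure on the underlying space with
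$\QQ(\ln\|S_n\|>\lambda n)\le\lambda$. Then there are a test sequence $(f_j)$ and $\F_j^\pm$-measurable variables
$X_j^\pm\in[0,1]$ such that
\begin{equation}\label{corr}
\max_{0\le j\le n}\E_\QQ|X_j^--X_j^+|\le2^r\eps,\qquad
\sum_{j=0}^n\big|\E_\QQ[(f_j-\E f_j)X_j^-]\big|>8\zeta n .
\end{equation}
Here $\E f_j$ is the expectation under $\PP$.
\end{lemma}

\begin{proof}
Let $\kappa_j^\pm$ be given by Theorem \ref{ThmIP} for the measure $\QQ$. For every $b\le r$, the variables
$X_j^\pm=\kappa_j^\pm(\phi_b)$ satisfy the first inequality. Suppose that the second one fails for all $b\le r$ and all
test sequences. For each $j\le n$ with $\nu_j\in M$, apply Lemma \ref{LemTest} to $\nu_j$ and to the triple
$(g_j,\kappa_{j-1}^-,\kappa_j^-)$ under $\QQ$. Summing over $j$, we get
\[
\theta n/r\le\eps n+2r^2\cdot8\zeta n\le17r^2\zeta n,
\]
which contradicts the choice of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(a)]
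Suppose that $n\ge1/\lambda$ satisfies \eqref{density} and that $\PP(\ln\|S_n\|>\lambda n)\le\lambda$. Apply
Lemma \ref{LemCorr} with $\QQ=\PP$. By Lemma \ref{LemCoarea} and \eqref{constants},
\[
\big|\E[(f_j-\E f_j)X_j^-]\big|\le\E|X_j^--\E X_j^-|\le4\omega(2^r\eps)\le\zeta .
\]
This contradicts \eqref{corr} and proves the first assertion.

Consequently, the event $B=\{\limsup n^{-1}\ln\|S_n\|\ge\lambda\}$ has probability at least $\lambda$. It belongs to
every $\F_j^+$, and there are $A_j\in\F_j^-$ with $\PP(A_j\triangle B)\to0$. By I, $\PP(B)\PP(B^c)=0$. So $\PP(B)=1$.
\end{proof}

\subsection{A decomposition into forward and backward martingale differences}

In this subsection we assume I and $\gamma(L)\to0$. The latter follows from III, since $\gamma(l)\le2\gamma(L)$ for
$l\ge L$. Put $\beta(l)=\omega(\gamma(l)+1/l)$.

\begin{lemma}\label{LemMix}
If $f$ is $\F_i^-$-measurable with values in $[0,1]$, then for every $l\ge1$
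\[
\E\big|\E(f|\F_{i+l^3}^+)-\E f\big|\le4\beta(l).
\]
\end{lemma}

\begin{proof}
The reversed martingale $F_t=\E(f|\F_{i+tl}^+)$, $0\le t\le l^2$, has orthogonal increments. So
$\|F_t-F_{t+1}\|_2\le1/l$ for some $t<l^2$. The variable $F=\E(f|\F_{i+tl,l}^+)$ satisfies $\E|F-F_t|\le\gamma(l)$, and hence
$\E|F-F_{t+1}|\le\gamma(l)+1/l$. At time $i+(t+1)l$ the variable $F$ belongs to the past and $F_{t+1}$ to the future.
By Lemma \ref{LemCoarea}, $\E|F_{t+1}-\E f|\le4\beta(l)$. It remains to condition on $\F_{i+l^3}^+$.
\end{proof}

\begin{lemma}\label{LemDecomp}
Let $k$ and $\zeta$ be as in section \ref{SecConst}, and choose $L$ with $k\gamma(L)\le\zeta/3$. Every test sequence can be
written as
\[
f_j-\E f_j=Z_j^-+Z_j^++R_j ,
\]
with the following properties.

$\mathrm{(i)}$ $|Z_j^\pm|\le k$ and $\E(Z_j^\pm|\F_j^\pm)=0$. The variable $Z_j^-$ is $\F_{j+L}^-$-measurable, and $Z_j^+$ is
$\F_{j-L}^+$-measurable.

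$\mathrm{(ii)}$ The inequality $\sum_{j=0}^n|R_j|\le\zeta n$ holds with probability tending to $1$. Under {\rm III}, almost
surely it holds for all large $n$.
\end{lemma}

\begin{proof}
Fix $j$. The variable $f^{(0)}=f_j$ is measurable with respect to one of the two sigma-algebras $\F_{j,L}^\pm$. Let $e_0$ be
the sign of the other one, let the signs $e_0,e_1,\ldots$ alternate, and put $f^{(i+1)}=\E(f^{(i)}|\F_{j,L}^{e_i})$. Define
\begin{align*}
Z_j^\pm&=\sum_{0\le i<k,\ e_i=\pm}\big(f^{(i)}-\E(f^{(i)}|\F_j^\pm)\big),\\
R_j&=f^{(k)}-\E f_j+\sum_{0\le i<k}\big(\E(f^{(i)}|\F_j^{e_i})-f^{(i+1)}\big).
\end{align*}
These add up to $f_j-\E f_j$, and (i) is clear. Also $|R_j|\le k+1$. By Lemmas \ref{LemAlt} and \ref{LemCoarea} and the
definition of $\gamma$,
\[
\E|R_j|\le4\omega(k^{-1/2})+k\gamma(L)\le2\zeta/3 .
\]
So it suffices to show that $A_n=n^{-1}\sum_{j=0}^n(|R_j|-\E|R_j|)$ tends to zero in probability, and almost surely under III.
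Below, $C$ denotes constants which depend only on $k$.

For $l\ge L$, define $R_{j,l}$ by replacing $\F_j^{e_i}$ with $\F_{j,l}^{e_i}$ in the formula for $R_j$. Then
$|R_{j,l}|\le k+1$ and $\E|R_j-R_{j,l}|\le k\gamma(l)\le k\beta(l)$. Moreover, $R_{j,l}$ is measurable with respect to both
$\F_{j+l}^-$ and $\F_{j-l}^+$. Lemma \ref{LemMix} therefore gives
\[
\big|\mathrm{Cov}(|R_j|,|R_{j'}|)\big|\le C\beta(l)\qquad\text{if }j'-j\ge l^3+2l .
\]
Taking $l=\lfloor n^{1/4}\rfloor$, we get for large $n$
\[
\E A_n^2\le C\big(\beta(\lfloor n^{1/4}\rfloor)+n^{-1/4}\big)\to0 .
\]

Under III we have $\sum_n\beta(\lfloor n^{1/4}\rfloor)/n\le15\sum_l\beta(l)/l<\infty$. Hence $\sum_nA_n^2/n<\infty$ almost
surely. We conclude as in \cite{DEL}. Since $|A_{n+1}-A_n|\le C/n$, the inequality $|A_n|\ge t>0$ implies
$|A_{n'}|\ge t/2$ for $n\le n'\le(1+t/(2C))n$. The contribution of these $n'$ to the series is bounded below by a positive
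number independent of $n$. So $|A_n|\ge t$ only finitely often.
\end{proof}

\subsection{Proof of parts (b) and (c)}

Let $E_n$ be the event that $\ln\|S_n\|\le\lambda n$ and that $\sum_{j=0}^n|R_j|\le\zeta n$ for each of the $2r$ test sequences.
By Lemma \ref{LemDecomp}(ii) and the Borel--Cantelli lemma, both (b) and (c) will follow if we show that
\begin{equation}\label{rare}
\PP(E_n)\le n^{-2}\quad\text{for all large }n .
\end{equation}

Suppose that $n$ is large and $\PP(E_n)>n^{-2}$. Apply Lemma \ref{LemCorr} to $\QQ=\PP(\,\cdot\,|E_n)$. For suitable
non-random signs $s_j=\pm1$, the sum in \eqref{corr} equals the $\QQ$-expectation of
\begin{equation}\label{four}
\sum_js_jX_j^-Z_j^-+\sum_js_jX_j^+Z_j^++\sum_js_j(X_j^--X_j^+)Z_j^++\sum_js_jX_j^-R_j ,
\end{equation}
where $j$ runs from $0$ to $n$. The fourth sum is at most $\zeta n$ on $E_n$. The $\QQ$-expectation of the third is at most
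$(n+1)k2^r\eps\le2\zeta n$.

Split each of the first two sums into $L$ parts according to the residue of $j$ modulo $L$. The variables $X_j^\pm$ were
constructed using $\QQ$, but they are $\F_j^\pm$-measurable. By Lemma \ref{LemDecomp}(i), the terms of each part are therefore
martingale differences under $\PP$, bounded by $k$. For the first sum they are read in increasing order of $j$, and for the
second in decreasing order. By Azuma's inequality, each of the two sums exceeds $\zeta n$ with $\PP$-probability at most
\[
L\exp\Big(-\frac{\zeta^2n}{4k^2L^2}\Big).
\]
These sums are bounded by $2kn$, and $\QQ\le n^2\PP$. Hence each has $\QQ$-expectation at most $2\zeta n$ once $n$ exceeds
a bound which depends only on $k$, $L$ and $\zeta$.

Altogether, the $\QQ$-expectation of \eqref{four} is at most $7\zeta n$. This contradicts \eqref{corr}. So \eqref{rare}
holds, and Theorem \ref{ThmMain} is proved. \qed

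\section{Proof of Theorem \ref{ThmSharp}}\label{SecSharp}

\subsection{Common features of the examples}

Each example consists of independent blocks. Their lengths $\ell_i\ge2$ are powers of two with $\ell_{i+1}/\ell_i\to\infty$,
and block $i$ ends at time $n_i=\ell_1+\dots+\ell_i$. We have $n_{i-1}/n_i\to0$, and the matrices will be bounded. So it
suffices that, almost surely, the product over block $i$ has norm $e^{o(\ell_i)}$ along some infinite set of indices $i$.

If $a\ge0$ is non-increasing and $\sum a(L)/L=\infty$, the lengths can be chosen so that
\begin{equation}\label{lengths}
\sum_ia(\ell_i)=\infty .
\end{equation}
Indeed, $\sum_ta(2^{u+st})=\infty$ for all $u,s\ge1$, by condensation. We keep the ratio $\ell_{i+1}/\ell_i$ equal to $2^s$
until the sum has grown by one, and then pass to $s+1$.

In (i) and (ii), block $i$ uses a coin $\chi_i\in\{0,1\}$ with $\PP(\chi_i=1)=p_i\le c^2$. Given either value of the coin,
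each half of the block is an i.i.d.\ sequence with a fixed distribution $\nu$. Given $\chi_i=0$, the two halves are independent.
These properties imply that $\rho\le c$. To see this, let $n_i-\ell_i/2\le j\le n_i$. Then $\F_j^+$ is independent of
$\chi_i$, and given $\chi_i=0$ it is independent of $\F_j^-$. So for centred $f\in L^2(\F_j^-)$ and $f'\in L^2(\F_j^+)$,
\[
|\E ff'|=|\E ff'1_{\{\chi_i=1\}}|\le\sqrt{p_i}\,\|f\|_2\|f'\|_2 .
\]
For $j$ in the first half of the block, exchange the roles of the past and the future.

In (i) and (iii), $\nu$ is the uniform distribution on the set consisting of $I$ and the elementary matrices $I\pm E_{ab}$,
$a\ne b$. By Poincar\'e recurrence, a measure on $\Sp$ preserved by $I+E_{ab}$ is carried by $\{u_b=0\}$. Hence $G_\nu$
preserves no measure.

\subsection{Proof of (i)}

Choose the lengths as in \eqref{lengths} and put $p_i=\min(c^2,a(\ell_i)/12)$. If $\chi_i=0$, the block is i.i.d. If
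$\chi_i=1$, its second half consists of the inverses of the matrices of the first half in reverse order, so the
product over the block is $I$. Since $\sum p_i=\infty$, this almost surely happens infinitely often.

It remains to estimate $\gamma(L)$. Let $n_{i-1}\le j\le n_i$. The probability $\PP(A|\F_j^\pm)$ in \eqref{gamma} depends only on
the variables of block $i$. So the difference in \eqref{gamma} vanishes if $L\ge\ell_i$. Now let $L<\ell_i$. The measures
$\PP$ and $\PP(\,\cdot\,|\chi_i=0)$ differ by at most $p_i$ on each event. Hence $|\PP(A\cap B)-\PP(A)\PP(B)|\le3p_i$ for
$A\in\F_j^\mp$ and $B\in\F_j^\pm$. Both conditional probabilities in \eqref{gamma} are then within $6p_i$ of $\PP(A)$ in $L^1$.
Their distance is at most $12p_i\le a(\ell_i)\le a(L)$. \qed

\subsection{Proof of (ii)}

Let $\nu$ be the distribution of $k\,\mathrm{diag}(2,1/2)\,k'$, where $k$ and $k'$ are independent uniform rotations. It is
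invariant under inversion and under multiplication by rotations on either side. The group $G_\nu$ contains all rotations
and some non-orthogonal matrices, so it preserves no measure on $\Sp$. A matrix with distribution $\nu$ can be written as $kT$,
where $T$ is upper triangular with positive diagonal and $k$ is a uniform rotation independent of $T$.

Take $p_i=c^2$ and number the places of a block by $1,\ldots,2l$. Let $k_0,\ldots,k_{2l},k'$ be uniform rotations and let
$T_1,\ldots,T_{2l}$ be copies of $T$. All of them and the coin are independent. Put
\[
g_j=k_jT_jk_{j-1}^{-1}\quad(j\le l),\qquad g_j=k_jT_j^{-1}k_{j-1}^{-1}\quad(j>l),
\]
except that $k_l$ is replaced by $k'$ in $g_{l+1}$ when the coin shows $0$. Conditioning successively from the left shows that
$g_1,\ldots,g_l$ are i.i.d.\ with distribution $\nu$ and independent of $k_0$. Conditioning from the right shows that the second
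half is i.i.d.\ with distribution $\nu$, for either value of the coin. The halves are independent when the coin shows $0$. For
every $j$, the families $(g_t)_{t<j}$ and $(g_t)_{t>j}$ are functions of disjoint sets of independent variables. This gives
one-dependence.

When the coin shows $1$, the product over the block is $k_{2l}B^{-1}Ak_0^{-1}$, where
\[
A=T_l\cdots T_1=\begin{pmatrix}x&y\\0&1/x\end{pmatrix},\qquad
B=T_{l+1}\cdots T_{2l}=\begin{pmatrix}x'&y'\\0&1/x'\end{pmatrix}
\]
have the same distribution. We have
\[
B^{-1}A=\begin{pmatrix}x/x'&y/x'-y'/x\\0&x'/x\end{pmatrix}.
\]
Both $\ln x$ and $\ln x'$ are sums of $l$ bounded i.i.d.\ variables, so $l^{-1}\ln(x/x')\to0$ in probability. Also
$x=\|g_l\cdots g_1k_0e_1\|\ge\|A\|\,|\cos\vartheta|$, where $e_1$ is the first basis vector and $\vartheta$ is a uniformly
distributed angle. So $y/x$ and $y'/x'$ are bounded in probability. Thus $l^{-1}\ln\|B^{-1}A\|\to0$ in probability.

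Consequently there are $\epsilon_i\to0$ such that the product over block $i$ has norm at most $e^{\epsilon_i\ell_i}$ with
probability at least $c^2-o(1)$. These events are independent, and both assertions follow. \qed

\subsection{Proof of (iii)}

The function $\tilde\omega(t)=\omega(t)-t$ is concave and non-negative on $[0,\infty)$, hence non-decreasing. The sequence
$a(L)=\min(1/2,\tilde\omega(L^{-2}))$ satisfies $\sum a(L)/L=\infty$. Choose the lengths as in \eqref{lengths}. Put
$p_i=a(\ell_i)$ if $a(\ell_i)\ge1/\ell_i$, and $p_i=0$ otherwise. Since $\sum1/\ell_i<\infty$, we have $\sum p_i=\infty$.

In block $i$ run a chain $z_j\in\{0,1\}$ which starts from the Bernoulli distribution with parameter $p_i$. At each step it is
resampled from this distribution with probability $1/\ell_i$, and otherwise keeps its value. Let $h_j$ be i.i.d.\ matrices with
distribution $\nu$, independent of this chain. Put $\xi_j=(z_j,h_j)$, and let $g_j=h_j$ if $z_j=0$ and $g_j=I$ if $z_j=1$.
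Then II holds with $M=\{(1-p)\nu+p\delta_I:0\le p\le1/2\}$. Block $i$ consists of identity matrices with probability at least
$p_i/e$. So almost surely infinitely many blocks do.

It remains to check I. Let $A\in\F_j^-$, $B\in\F_j^+$, $t=\PP(A\triangle B)$ and $P=\min(\PP(A),\PP(A^c))$. For independent
events we always have $P\le t$. This settles the case when $j$ is the end of a block. Let $j$ and $j+1$ both lie in block $i$.
Given that the chain is resampled at this step, the past and the future are independent and have their unconditional
distributions. Hence $P\le\ell_it$. They are also independent given $z_j=0$, which gives $P\le t+p_i$. Thus
\[
\PP(A)\PP(A^c)\le t+\min(\ell_it,p_i).
\]
If $p_i>0$, then $\tilde\omega(p_i/\ell_i)\ge\tilde\omega(\ell_i^{-2})\ge p_i$. By concavity and monotonicity,
$\min(\ell_it,p_i)\le\tilde\omega(t)$ for all $t$, and this is trivially true if $p_i=0$. So I holds with the given $\omega$. \qed

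\section{Appendix}

Both lemmas below are known. We give short proofs in the form in which they were used.

\subsection{Alternating conditional expectations}

\begin{lemma}\label{LemAlt}
Let $f^{(0)}$ be $\G$-measurable with values in $[0,1]$. Let $f^{(1)},f^{(2)},\ldots$ be obtained from it by conditioning
successively on $\G',\G,\G',\ldots$ Then $\|f^{(k)}-f^{(k+1)}\|_2\le k^{-1/2}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The numbers $\|f^{(i)}-f^{(i+1)}\|_2^2=\|f^{(i)}\|_2^2-\|f^{(i+1)}\|_2^2$ add up to at most $1$. They do not increase,
because $f^{(i+2)}$ is the point nearest to $f^{(i+1)}$ in a subspace which contains $f^{(i)}$.
\end{proof}

\subsection{Proof of \eqref{containers}}

The sets $C_B$ become half-spaces under the map $u\mapsto u\otimes u$. The next lemma is thus a qualitative form of the
container lemma of \cite{BKMS}, and we follow the argument given there.

\begin{lemma}\label{LemCont}
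For $0<\tau<1$ there is $N(\tau,m)$ such that for every $q\in\A$ there are $N(\tau,m)$ Borel sets with the property
\eqref{containers}.
\end{lemma}

\begin{proof}
Let $p=m(m+1)/2$ be the dimension of the space of quadratic forms. The sets
\begin{equation}\label{ranges}
(C_{B_1}\cup\dots\cup C_{B_p})\setminus C_B
\end{equation}
are Boolean combinations of $p+1$ half-spaces of $\mathbb R^p$, so they form a class of finite Vapnik--Chervonenkis dimension.
On such a class empirical frequencies converge to probabilities uniformly, at a rate which does not depend on the
distribution \cite{VC}. Hence there is a finite set $F\subset\Sp$, of size bounded in terms of $\tau$ and $m$, which meets every
set \eqref{ranges} of $q$-measure greater than $\tau$. After adding $p$ points, we may assume that no non-zero form vanishes on $F$.

For each subset of $F$ on which the vanishing forms make up a line, take the two forms of unit length on this line.
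Let $\mathcal E$ be the set of forms so obtained. Then $|\mathcal E|\le2^{|F|+1}$. Our sets $D_l(q)$ are the unions
$C_{B_1}\cup\dots\cup C_{B_p}$ with $B_i\in\mathcal E$, repeated if necessary.

Given $B\ne0$, consider the cone of forms $B'$ such that $B'\le0$ on $F\setminus C_B$ and $B'\ge0$ on $F\cap C_B$. It is
polyhedral, contains $B$, and contains no line. Its extreme rays are spanned by elements of $\mathcal E$. By Carath\'eodory's
theorem, $B=\sum_{i=1}^pt_iB_i$ with $t_i\ge0$ and with $B_i\in\mathcal E$ lying in this cone. Then
$D=C_{B_1}\cup\dots\cup C_{B_p}$ contains $C_B$, and $D\setminus C_B$ does not meet $F$. So $q(D\setminus C_B)\le\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A. Avila and M. Viana, \emph{Extremal Lyapunov exponents: an invariance principle and applications},
Invent. Math. 181 (2010).

\bibitem{BDQ} S. Bednarski, J. DeWitt and A. Quas, \emph{Effective gaps between singular values of non-stationary matrix
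products subject to non-degenerate noise}, arXiv:2507.04058.

\bibitem{BKMS} M. Braverman, G. Kol, S. Moran and R. R. Saxena, \emph{Convex set disjointness, distributed learning of
halfspaces, and LP feasibility}, arXiv:1909.03547.

\bibitem{DEL} H. Davenport, P. Erd\H{o}s and W. J. LeVeque, \emph{On Weyl's criterion for uniform distribution},
Michigan Math. J. 10 (1963), 311--314.

\bibitem{F} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{G} I. Goldsheid, \emph{Exponential growth of products of non-stationary Markov-dependent matrices},
Int. Math. Res. Not. (2022); arXiv:2008.11050.

\bibitem{GK} A. Gorodetski and V. Kleptsyn, \emph{Non-stationary version of Furstenberg Theorem on random matrix products},
arXiv:2210.03805.

\bibitem{GKM} A. Gorodetski, V. Kleptsyn and G. Monakov, \emph{Central Limit Theorem for non-stationary random products of
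$\mathrm{SL}(2,\mathbb R)$ matrices}, arXiv:2411.12003.

\bibitem{Gu} Y. Guivarc'h, \emph{Exposants de Liapunoff des marches al\'eatoires \`a pas markovien},
Publ. S\'em. Math. Inform. Rennes (1980), no. 1, expos\'e 1.

\bibitem{H} Y. Hafouta, \emph{Limit theorems for inhomogeneous random walks on $GL(d,\mathbb R)$}, arXiv:2512.18494.

\bibitem{HR} M. Hardt and G. N. Rothblum, \emph{A multiplicative weights mechanism for privacy-preserving data analysis},
Proc. 51st IEEE Symposium on Foundations of Computer Science (2010), 61--70.

\bibitem{KR} A. N. Kolmogorov and Yu. A. Rozanov, \emph{On strong mixing conditions for stationary Gaussian processes},
Theory Probab. Appl. 5 (1960), 204--208.

\bibitem{L} F. Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices},
Lecture Notes in Math. 1186, Springer, 1986, 56--73.

\bibitem{L2} F. Ledrappier, \emph{Invariance Principle and dynamics}, arXiv:2602.21131.

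\bibitem{R} G. Royer, \emph{Croissance exponentielle de produits markoviens de matrices al\'eatoires},
Ann. Inst. H. Poincar\'e Sect. B 16 (1980), 49--62.

\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their
probabilities}, Theory Probab. Appl. 16 (1971), 264--280.

\bibitem{V} A. D. Virtser, \emph{On products of random matrices and operators}, Theory Probab. Appl. 24 (1979), 367--377.

\end{thebibliography}

\end{document}
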